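\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jet}{\mathfrak{J}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
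\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\coH}{\mathrm{H}}
\newcommand{\Rm}{R_{\mathrm{mult}}}
\newcommand{\Rd}{R_{\mathrm{diff}}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\toto}{\rightrightarrows}

\begin{document}

\title[On the cohomology of jet groupoids]{On the cohomology of jet groupoids and the reduced spaces of multiplicative multivectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a Lie groupoid with Lie algebroid $A$ and jet groupoid $\jet\G$, and let $k\leqslant\rank A$. Chen, Lang and Liu embedded the reduced space $\Rm^k$ of multiplicative $k$-vectors into $\coH^1(\jet\G,\wedge^kA)$. We show that this is the case $r=0$ of an isomorphism theorem. If all orbits of $\G$ have dimension at least $r$, then in degrees $\leqslant 2r$ the cohomology $\coH^\bullet(\jet\G,\wedge^kA)$ is the tensor product of the higher reduced spaces with an exterior algebra of Borel classes, and the comparison map is injective in degree $2r+1$. No regularity, properness or connectedness is assumed, and both bounds are optimal for all $r$ and $k$. We also determine the cokernel of the embedding for every Lie groupoid, give a spectral sequence in all degrees for regular groupoids, and prove the corresponding isomorphism theorem for Lie algebroids.
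\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Multiplicative multivectors first arose as Poisson structures on Lie groups and groupoids. They were studied in all degrees in \cite{ILX}, and they serve in \cite{BCLX} to define the multivectors of a differentiable stack. On a Lie group they are the $1$-cocycles with values in exterior powers of the adjoint representation. A Lie groupoid does not act on its Lie algebroid, but its jet groupoid does, and Chen, Lang and Liu \cite{CLL} used this action to turn multiplicative multivectors into cocycles of the jet groupoid. Our purpose is to find what else the cohomology of the jet groupoid contains. We follow the notation of \cite{CLL} and refer to \cite{Ma} for generalities. The standard cohomological facts that we use are stated in Appendix \ref{App:facts}.

\subsection{Reduced spaces and the jet groupoid}
Let $\G\toto M$ be a Lie groupoid with Lie algebroid $(A,[~,~],\rho)$, and put $\Top=\rank A$. The map
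\[
T\colon\Gamma(\wedge^kA)\to\mathfrak X^k_{\mathrm{mult}}(\G),\qquad \tau\mapsto\overrightarrow\tau-\overleftarrow\tau,
\]
has Morita invariant kernel and cokernel \cite{BCLX}. The cokernel $\Rm^k$ is the \textbf{reduced space} of multiplicative $k$-vectors. Let $\HH$ be the kernel of the projection $\jet\G\to\G$, called the bundle of isotropy jet groups. For $1\leqslant k\leqslant\Top$, the main theorem of \cite{CLL} provides an embedding
\begin{equation}\label{Eq:CLL}
K\colon\Rm^k\hookrightarrow\coH^1(\jet\G,\wedge^kA)
\end{equation}
and describes its image by a pullback square: a class lies in the image if and only if its restriction to $\HH$ comes from a $\rho$-compatible tensor. That theorem does not compute the cokernel of $K$, and it concerns degree $1$ only.

The closest later work known to us is that of Obster \cite{Ob}, who realizes the deformation complex of $\G$, which is the case $k=1$, as a complex of \emph{invariant} cochains of $\jet\G$. Joint work with Mestre and Vitagliano on multiplicative tensors from the same point of view is announced there. Here we compute the cohomology of the complex of \emph{all} cochains.

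\subsection{Reduced spaces and the jet algebroid}
The infinitesimal counterpart of $\Rm^k$ is the reduced space $\Rd^k$ of $k$-differentials. By \cite{AC} it equals $\coH^1(A,\wedge^k\ad)$, where $\ad$ is the adjoint representation up to homotopy, and by \cite{CLL} it embeds into $\coH^1(\jet A,\wedge^kA)$. For $k=1$, Sheng \cite{Sh} had identified the whole deformation complex of Crainic and Moerdijk \cite{CM} with a subcomplex of $C^\bullet(\jet A,A)$. The example $A=TM$, $k=0$ shows that additional classes must be expected: there one meets the divergence and its higher analogues, known from Losik's work on the cohomology of vector fields \cite{Lo}.

\subsection{Outline of the paper}
In Section \ref{Sec:pre} we use the homogeneous cochains of Cabrera and Drummond \cite{CD} to define \textbf{higher reduced spaces} $\Rm^{n,k}$, with $\Rm^{0,k}=\ker T$ and $\Rm^{1,k}=\Rm^k$. The action of $\jet\G$ on $TM$ has Borel classes $\beta_{2i-1}\in\coH^{2i-1}(\jet\G)$ for odd $i$, the first being $\log|\det|$. Let $\Lambda_r$ be the exterior algebra on those with $i\leqslant r$. We extend \eqref{Eq:CLL} to a map
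\[
\Psi\colon\bigoplus_{i}\Rm^{n-i,k}\otimes\Lambda_r^i\longrightarrow\coH^n(\jet\G,\wedge^kA),\qquad 0\leqslant k\leqslant\Top .
\]
Our main result (Theorem \ref{Thm:main}) is the following: \emph{if every orbit of $\G$ has dimension at least $r$, then $\Psi$ is bijective for $n\leqslant 2r$ and injective for $n=2r+1$.} For $r=0$ this is the embedding \eqref{Eq:CLL}. For $r=1$ it already gives
\begin{equation}\label{Eq:split}
\coH^1(\jet\G,\wedge^kA)\cong\Rm^k\oplus\ker T .
\end{equation}
The hypothesis on orbits can always be arranged within a Morita class. Hence all reduced spaces of an arbitrary Lie groupoid, including the exceptional case $k=\Top+1$ of \cite{CLL}, are computed by cohomology with values in an ordinary representation (Corollary \ref{Cor:stable}).

Section \ref{Sec:point} treats a single fibre of $\HH$ by means of Kostant's theorem. This suffices for Lie algebroids (Theorem \ref{Thm:algebroid}). The groupoid case, in Section \ref{Sec:groupoid}, is harder, because $\HH_x$ has the homotopy type of $\OO(\rank\rho_x)$, which jumps when $\G$ is not regular. We handle this with a Van Est theorem with supports and an induction on the rank.

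Section \ref{Sec:beyond} goes beyond the range $n\leqslant 2r$. For \emph{every} Lie groupoid, the pullback square of \cite{CLL} is replaced by an exact sequence
\[
0\to\Rm^k\xrightarrow{K}\coH^1(\jet\G,\wedge^kA)\to\coH^0(\jet\G,\Sigma^k)\to\Rm^{2,k}\xrightarrow{K}\coH^2(\jet\G,\wedge^kA),
\]
where $\Sigma^k$ is the trace-free part of $TM\otimes A^*\otimes\wedge^kA$ (Theorem \ref{Thm:degreeone}). It follows that \eqref{Eq:split} also holds for every proper groupoid with connected base and $\rho\not\equiv0$. For regular groupoids we obtain an explicit spectral sequence in all degrees (Theorem \ref{Thm:regular}). Finally, both bounds in the main theorem are optimal for all $r$ and $k$ (Theorem \ref{Thm:sharp}). We do not give a formula for singular groupoids in degrees above $\max(2r,1)$.

\section{Preliminaries}\label{Sec:pre}

\textbf{Convention.} Manifolds, including spaces of arrows, are Hausdorff and second countable. Unless stated otherwise, $0\leqslant k\leqslant\Top$. Groupoid cochains are smooth and not normalized, and $c(g_1,\dots,g_n)$ lies in the fibre over $t(g_1)$.

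A cochain map $f\colon C\to C'$ is an \textbf{$m$-equivalence} if it is bijective on $\coH^n$ for $n\leqslant m$ and injective on $\coH^{m+1}$. Equivalently, its cone, with $\Cone(f)^n=C^{n+1}\oplus C'^n$, is exact in degrees $\leqslant m$.

\subsection{Higher reduced spaces}
The target, source and product of the cotangent groupoid $T^*\G\toto A^*$ are given, for $\xi\in T^*_g\G$, by
\[
\langle\tilde t\xi,u\rangle=\langle\xi,R_{g*}u\rangle,\quad
\langle\tilde s\xi,u\rangle=\langle\xi,L_{g*}(u-\rho u)\rangle,\quad
\langle\xi\xi',v\cdot v'\rangle=\langle\xi,v\rangle+\langle\xi',v'\rangle .
\]
For any $k\geqslant0$, let $C^\bullet_k(\G)$ consist of the cochains of the groupoid $\oplus^kT^*\G\toto\oplus^kA^*$ that are multilinear and alternating in the $k$ summands. As in \cite{CD}, it is a direct summand of the complex of all cochains. The projector rescales the summands by $\lambda_1,\dots,\lambda_k$, applies $\partial_{\lambda_1}\cdots\partial_{\lambda_k}$ at $0$, and antisymmetrizes.

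\begin{definition}
The \textbf{higher reduced spaces} of $\G$ are $\Rm^{n,k}=\coH^n(C_k^\bullet(\G))$.
\end{definition}

We have $C_k^0(\G)=\Gamma(\wedge^kA)$ and $C^1_k(\G)=\mathfrak X^k(\G)$, and the differential between them is $-T$. The conormal bundle of the graph of multiplication consists of the triples $(\xi,\xi',-\xi\xi')$, so the $1$-cocycles are the multiplicative $k$-vectors \cite{ILX}. Thus $\Rm^{0,k}=\ker T$ and $\Rm^{1,k}=\Rm^k$.

\subsection{The comparison map}
We regard a jet $b\in\jet\G$ over $g$ as the tangent map $T_{s(g)}M\to T_g\G$ of a local bisection. It acts on $TM$ and on $A$ by
\begin{equation}\label{Eq:Ad}
\Ad_bX=t_*bX,\qquad R_{g*}\Ad_bu=L_{g*}(u-\rho u)+b\rho u .
\end{equation}
For $\alpha\in A^*_{t(g)}$, let $\phi(b,\alpha)\in T^*_g\G$ be the covector with target $\alpha$ that annihilates the image of $b$. By \eqref{Eq:Ad} its source is $\Ad_b^*\alpha$. The product $\phi(b,\alpha)\phi(b',\Ad_b^*\alpha)$ has target $\alpha$ and annihilates the image of $bb'$. Hence $\phi$ is a fibrewise linear morphism from the action groupoid $A^*\rtimes\jet\G$ to $T^*\G$. Pulling back along $\oplus^k\phi$ defines a cochain map
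\[
K\colon C^\bullet_k(\G)\to C^\bullet(\jet\G,\wedge^kA).
\]
It is the identity in degree $0$. In degree $1$ it is characterized by $\Pi_g\equiv R_{g*}(K\Pi)(b)$ modulo the ideal generated by the image of $b$. The decomposition formula of \cite[Section 5.2]{CLL}, attributed there to the authors of \cite{ILX}, shows that the cocycle of the characteristic pair of a multiplicative $\Pi$ has the same property. So $K$ extends \eqref{Eq:CLL}.

The frame groupoid $\GL(TM)$ is Morita equivalent to $\GL_{\dim M}(\R)$. By (A1), (A3) and (A4), its cohomology is the exterior algebra on classes $\beta_{2i-1}$, for odd $i\leqslant\dim M$, which differentiate on each isotropy group to the trace forms $\tau_{2i-1}$. Their pullbacks to $\jet\G$ are the \textbf{Borel classes} (cf.\ \cite{Bo,Cr}). After choosing a positive density on $M$, one represents $\beta_1$ by $b\mapsto\log|\det(\Ad_b|_{TM})|$.

Let $\Lambda_r$ be the exterior algebra on the $\beta_{2i-1}$ with $i\leqslant r$ odd, with zero differential. Choosing cocycles for a homogeneous basis, we represent each $\beta\in\Lambda_r$ by a cocycle of $\jet\G$, and define the cochain map
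\begin{equation}\label{Eq:Psi}
\Psi\colon C_k^\bullet(\G)\otimes\Lambda_r\to C^\bullet(\jet\G,\wedge^kA),\qquad\omega\otimes\beta\mapsto K\omega\cup\beta .
\end{equation}
The induced map in cohomology does not depend on these choices. For $r=0$ we have $\Psi=K$.

\subsection{Expression of the comparison map along $M$}\label{Sec:alongM}
Write $E=TM$. The elements of $\HH$ are written $1+H$, where $H\in\Hom(E,A)$ and $1+\rho H$ is invertible. The product is
\[
(1+H_1)(1+H_2)=1+H_1+H_2+H_1\rho H_2,
\]
and $1+H$ acts on $A$ by $1+H\rho$ and on $E$ by $1+\rho H$. Conjugation by $b\in\jet\G$ replaces $H$ by $\Ad_bH\Ad_b^{-1}$. The bundle of Lie algebras of $\HH$ is $\h=\Hom(E,A)$, with $[H,H']=H\rho H'-H'\rho H$. (The opposite bracket is used in \cite{CLL}; the map $H\mapsto-H$ identifies the two.)

Denote by $(\alpha,\eta)$ the covector on $T\G|_M=A\oplus E$ equal to $\alpha$ on $A$ and to $-\eta$ on $E$. It is an arrow from $\alpha+\rho^*\eta$ to $\alpha$, composition adds the $\eta$'s, and $\phi(1+H,\alpha)=(\alpha,H^*\alpha)$. Thus the groupoid $T^*\G|_M$ depends only on the bundle map $\rho$. The linear functions on its nerve form a cosimplicial vector bundle $D^n=A\oplus E^{\oplus n}$. Along $M$, the map $K\colon\Gamma(\wedge^kD^n)\to C^n(\HH,\wedge^kA)$, evaluated at $(h_1,\dots,h_n)$ with $h_i=1+H_i$, is the $k$-th exterior power of
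\begin{equation}\label{Eq:Klocal}
(u,X_1,\dots,X_n)\longmapsto u+\sum_{i=1}^n\Ad_{h_1\cdots h_{i-1}}H_iX_i .
\end{equation}
The restriction $\Gamma(\wedge^kD^\bullet)\otimes\Lambda_r\to C^\bullet(\HH,\wedge^kA)$ of \eqref{Eq:Psi} is again denoted by $\Psi$.

\subsection{Relative Van Est maps}\label{Sec:VE}
The following standard construction applies to any bundle of Lie groups $\HH\to U$ containing $U\times\OO(j)$, and to any $\HH$-module $V$. Put $Y=\HH/\OO(j)$, and take all products over $U$. Given a $V$-valued function $f$ on $\HH^{q+1}$, average it over $\OO(j)^{q+1}$ to get a function $\bar f(y_0,\dots,y_q)$ on $Y^{q+1}$, and restrict $d_{y_1}\cdots d_{y_q}\bar f$ to the diagonal. The result is a $q$-form along the fibres of $Y\to U$. This defines an $\HH$-equivariant cochain map
\begin{equation}\label{Eq:av}
\Gamma(\HH^{\bullet+1},V)\to\Omega^\bullet_{Y/U}(V),
\end{equation}
where the differential on the left is the alternating sum of omissions of a variable. On invariant elements it gives the Van Est map
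\[
\VE_j\colon C^\bullet(\HH,V)\to\Gamma\bigl(U,C^\bullet(\h,\OO(j);V)\bigr).
\]
It is defined fibre by fibre. On $1$-cochains, $\VE_0$ is the derivative at the unit.

\section{The pointwise case}\label{Sec:point}

\textbf{Convention.} In this section we work over one point of $M$. So $\rho\colon A\to E$ is a linear map, whose rank we call $d$, and $\HH$ is a Lie group.

\subsection{A matrix model of the isotropy jet group}
Put $\g=\ker\rho$, and choose decompositions $A=\g\oplus F$ and $E=\rho(F)\oplus N$ with $F=\R^d$. Let $W=\g\oplus F\oplus N$. Extend $\rho$ by the identity of $N$ to a surjection $\tilde\rho\colon W\to E$ with kernel $\g$. Then $1+H\mapsto1+H\tilde\rho$ identifies $\HH$ with the group of matrices
\begin{equation}\label{Eq:matrix}
\begin{pmatrix}1&*&*\\0&g&*\\0&0&1\end{pmatrix}\in\GL(W),\qquad g\in\GL(F).
\end{equation}
Thus $\HH=\GL(F)\ltimes\exp\n$, where $\n$ consists of the strictly block upper triangular matrices, and $\HH/\OO(d)$ is contractible. The module $W$ contains $A$, with trivial quotient $N$.

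\begin{lemma}\label{Lem:factor}
For a finite-dimensional rational $\HH$-module $V$ and $j\leqslant d$,
\[
\coH^\bullet(\h,\OO(j);V)\cong\coH^\bullet(\gl_d,\OO(j))\otimes\coH^\bullet(\n,V)^{\GL(F)}.
\]
\end{lemma}
\begin{proof}
This is the factorization of Hochschild and Serre \cite{HS}. The complex on the left is $\Tot C^\bullet(\gl_d,\OO(j);C^\bullet(\n,V))$. Rational $\GL(F)$-modules are semisimple, so $C^\bullet(\n,V)$ is equivariantly homotopy equivalent to its cohomology. By (A4), only the trivial summands contribute.
\end{proof}

\begin{lemma}\label{Lem:gap}
Let $0\leqslant l\leqslant\dim A$. Then $\coH^n(\n,\wedge^lW)^{\GL(F)}$ equals $\wedge^l\g$ for $n=0$ and vanishes for $0<n\leqslant2d$. If $\g=0$ or $N=0$, it vanishes for all $n>0$.
\end{lemma}
\begin{proof}
Put $m=\dim W$ and $e=\dim N$, and apply (A5) to $\lambda=(1^l,0^{m-l})$. The entries of $\lambda+\delta$ are $0,\dots,m$ with $m-l$ left out, and $m-l\geqslant e$. A rearrangement gives a $\GL(F)$-invariant summand exactly when its middle block is $(e+d-1,\dots,e)$.

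If $l>\dim\g$, one of these numbers is the missing one, and there is no such summand. If $l\leqslant\dim\g$, there remain $\dim\g$ large entries, which are $\geqslant e+d$, and $e$ small entries, which are $<e$. Putting all large entries in the first block gives $\wedge^l\g$ in degree $0$. Any other choice requires $\g\neq0$ and $N\neq0$, and puts a small entry in the first block and a large entry in the last. These two are inverted with each other and with each of the $d$ middle entries, so the degree is at least $2d+1$.
\end{proof}

\subsection{The comparison map at a point}
We also need the infinitesimal form of $\Psi$. The complex $A\to E$, in degrees $0$ and $1$, maps to $C^\bullet(\h,A)$ by $u\mapsto u$ and $X\mapsto(H\mapsto HX)$. Take the graded $k$-th exterior power, and multiply by the trace forms pulled back along $H\mapsto\rho H$. This gives a cochain map
\[
\psi\colon\wedge^k(A\to E)\otimes\wedge(\tau_1,\tau_3,\dots,\tau_{2r-1})\to C^\bullet(\h,\wedge^kA).
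\]

\begin{proposition}\label{Prop:point}
Let $r\leqslant d$ and $2\lfloor r/2\rfloor\leqslant j\leqslant d$. Then $\psi$ and
\[
\VE_j\circ\Psi\colon\wedge^kD^\bullet\otimes\Lambda_r\to C^\bullet(\h,\OO(j);\wedge^kA)
\]
are $2r$-equivalences. They are quasi-isomorphisms if $r=j=d$ and $\rho$ is injective or surjective.
\end{proposition}
\begin{proof}
We first treat $\VE_j\circ\Psi$.

$\bullet$ \emph{Reduction from $A$ to $W$.} Let $\tilde D^n=W\oplus E^{\oplus n}$ be the cosimplicial space attached to $\tilde\rho$ as in Section \ref{Sec:alongM}. It contains $D^\bullet$, with constant quotient $N$. Formula \eqref{Eq:Klocal}, now with $u\in W$, defines in the same way cochain maps
\[
f_l\colon\wedge^l\tilde D^\bullet\otimes\Lambda_r\to C^\bullet(\h,\OO(j);\wedge^lW).
\]
Consider the exact Koszul sequence
\[
0\to\wedge^kA\to\wedge^kW\to\wedge^{k-1}W\otimes N\to\dots\to S^kN\to0
\]
and the corresponding sequence for $D^n\subset\tilde D^n$. The linear map \eqref{Eq:Klocal} sends $D^n$ to $A$ and induces the identity of $N$, so it maps one sequence to the other. The functor $C^\bullet(\h,\OO(j);-)$ is exact. Hence $\Cone(\VE_j\circ\Psi)$ has a finite right resolution by the complexes $\Cone(f_l)\otimes S^{k-l}N$. It is therefore enough to prove the assertions for the maps $f_l$ with $l\leqslant k$.

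$\bullet$ \emph{The source of $f_l$.} Since $\tilde\rho^*$ is injective, a point of $(\tilde D^n)^*$ is a tuple $(\alpha_0,\dots,\alpha_n)$ of elements of $W^*$ with a common restriction $\bar\alpha$ to $\g$. Placing the extension of $\bar\alpha$ by zero in front of the tuple is a linear extra degeneracy. So the cohomology of $\wedge^l\tilde D^\bullet$ is $\wedge^l\g$, in degree $0$, and $f_l$ induces
\begin{equation}\label{Eq:fl}
\wedge^l\g\otimes\Lambda_r\to\coH^\bullet(\h,\OO(j);\wedge^lW),\qquad\nu\otimes\beta\mapsto\nu\,\VE_j(\beta).
\end{equation}

$\bullet$ \emph{The target of $f_l$.} On $\gl(F)$, a monomial in the $\beta_{2i-1}$ becomes the same monomial in the $\tau_{2i-1}$. These monomials are independent in $\coH^\bullet(\gl_d)$ because $r\leqslant d$, and $\wedge^l\g$ is a trivial direct summand of the $\gl(F)$-module $\wedge^lW$. Thus \eqref{Eq:fl} is injective in all degrees. By Lemmas \ref{Lem:factor} and \ref{Lem:gap}, its target is isomorphic to $\wedge^l\g\otimes\coH^\bullet(\gl_d,\OO(j))$ in degrees $\leqslant2d$. There is no even $i$ with $j<i\leqslant r$, so by (A4) the algebra $\coH^\bullet(\gl_d,\OO(j))$ agrees with $\Lambda_r$ in degrees $\leqslant2r$. Counting dimensions, \eqref{Eq:fl} is bijective in these degrees. If $r=j=d$, and $\g=0$ or $N=0$, the count is valid in all degrees.

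For $\psi$, replace $D^\bullet\subset\tilde D^\bullet$ by $(A\to E)\subset(W\to E)$, again with quotient $N$. The complex $W\to E$ is the sum of $\g$ and a contractible complex, so its $l$-th exterior power has cohomology $\wedge^l\g$. The last step applies with $j=0$, since $\coH^\bullet(\gl_d)$ agrees with $\wedge(\tau_1,\dots,\tau_{2r-1})$ in degrees $\leqslant2r$, and in all degrees if $r=d$.
\end{proof}

\section{Cohomology of the jet Lie algebroid (stable range)}\label{Sec:algebroid}

Let $A$ be any Lie algebroid, and write $\Omega(A)$ for its Chevalley--Eilenberg algebra. The deformation complex $\Omega(A,\ad)$ is a locally free dg $\Omega(A)$-module \cite{AC}, and it maps $\Omega(A)$-linearly to $C^\bullet(\jet A,A)$ by viewing a multiderivation as a cochain on jets \cite{Sh}. Taking exterior powers gives
\[
\kappa\colon\Omega(A,\wedge^k\ad)\to C^\bullet(\jet A,\wedge^kA).
\]
In degree $1$ it views a $k$-differential as a first order operator $\Gamma(A)\to\Gamma(\wedge^kA)$, as in \cite{CLL}.

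Choose a Riemannian connection on $TM$, with curvature $\Theta$. Through the anchor it defines a $\jet A$-connection on $TM$ that vanishes on $\h$. Comparing it with the flat adjoint action of $\jet A$ on $TM$ gives Chern--Simons forms $\mathrm{cs}_i\in\Omega^{2i-1}(\jet A)$. The form $d\,\mathrm{cs}_i$ is the pullback of $\tr\Theta^i$, and $\mathrm{cs}_i|_\h$ is a nonzero constant multiple of $\tau_{2i-1}$. Define
\[
\mathcal L_r=\Omega(A,\wedge^k\ad)\otimes\wedge(y_1,\dots,y_r),\qquad\deg y_i=2i-1,\quad dy_i=\rho^*\tr\Theta^i,
\]
and extend $\kappa$ multiplicatively to $\mathcal L_r$ by $y_i\mapsto\mathrm{cs}_i$.

\begin{theorem}\label{Thm:algebroid}
If $\rank\rho\geqslant r$ everywhere, then $\kappa\colon\mathcal L_r\to C^\bullet(\jet A,\wedge^kA)$ is a $2r$-equivalence. In particular, if $\rho$ vanishes nowhere, then
\[
\coH^1(\jet A,\wedge^kA)\cong\Rd^k\oplus\coH^0(A,\wedge^k\ad),
\]
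where $\nu$ in the second summand corresponds to the cocycle $\jmath^1u\mapsto\operatorname{div}(\rho u)\,\nu$.
\end{theorem}
\begin{proof}
Filter both complexes by the powers of the ideal $\Omega^{>0}(A)$. The filtrations are finite, and the $y_i$ are closed in the associated graded complex. Up to signs and a rescaling of the $y_i$, the map on the $p$-th graded pieces is the bundle map $\id_{\wedge^pA^*}\otimes\psi$, and the differentials are tensorial. By Proposition \ref{Prop:point} and (A2), its cone is exact in total degrees $\leqslant2r+p$. This proves the first claim. For the second, note that $\tr\Theta=0$ and $\mathrm{cs}_1(\jmath^1u)=\pm\operatorname{div}(\rho u)$.
\end{proof}

\section{Cohomology of the jet Lie groupoid (stable range)}\label{Sec:groupoid}

\textbf{Convention.} We put $V=\wedge^kA$. When $S$ is a manifold with a smooth map to $M$, the pullbacks to $S$ of $A$, $E$, $\rho$, $D^\bullet$, $\HH$ and $\Psi$ keep their names.

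\subsection{A Van Est theorem with supports}
Call an open set $U\subset S$ \textbf{$j$-split} if it comes with decompositions $A=\R^j\oplus A'$ and $E=\R^j\oplus E'$ in which $\rho=\id\oplus\rho'$. The whole of $S$ is $0$-split. A point where $\rank\rho=j$ has a $j$-split neighbourhood: take a trivial subbundle of rank $j$ on which $\rho$ is injective, a complement $E'$ of its image, and $A'=\rho^{-1}(E')$.

Over a $j$-split $U$, the map $g\mapsto1+((g-1)\oplus0)$ embeds $U\times\OO(j)$ in $\HH$. In each fibre this is the standard subgroup of $\GL(F)$, for a suitable choice of the decompositions in Section \ref{Sec:point}. So $\VE_j$ is defined over $U$ and over its open subsets. Let $\mathcal C(U)$ be its cone, and put
\[
U'=\{x\in U:\ \rank\rho_x>j\}.
\]

\begin{lemma}\label{Lem:VE}
The restriction $\mathcal C(U)\to\mathcal C(U')$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
With $Y=\HH/\OO(j)$ and all products taken over $U$, the map \eqref{Eq:av} induces a map of double complexes
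\[
\mathcal A^{p,q}=C^p(\HH\ltimes\HH^{q+1},V)\longrightarrow\mathcal B^{p,q}=C^p\bigl(\HH\ltimes Y,\wedge^qT^*_{Y/U}\otimes V\bigr).
\]
The action groupoids are proper. By (A1), for fixed $q$ both complexes have cohomology only at $p=0$, where it consists of the invariant elements. So $\mathcal C(U)$ is quasi-isomorphic to $\Cone(\Tot\mathcal A\to\Tot\mathcal B)$.

For fixed $p$, inserting the unit as first variable shows that $\mathcal A^{p,\bullet}$ resolves $C^p(\HH,V)=\Gamma(\HH^p,V)$. Moreover $\mathcal B^{p,\bullet}$ is the fibrewise de Rham complex of $\HH^p\times Y\to\HH^p$. Hence $\mathcal C(U)$ is quasi-isomorphic to the total complex of the cones of
\[
\Gamma(\HH^p,V)\to\Omega^\bullet_{(\HH^p\times Y)/\HH^p}(V),\qquad p\geqslant0.
\]
All these quasi-isomorphisms commute with restriction to $U'$. Over the closed set $U\setminus U'$ the rank of $\rho$ is $j$, so the fibres of $Y$ are contractible there. By Lemma \ref{Lem:supports}, restriction to $U'$ is a quasi-isomorphism on each of the cones, and hence on their total complex.
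\end{proof}

\subsection{Cohomology of the bundle of isotropy jet groups}
For $U\subset S$ open, let $Q(U)$ be the cone of $\Psi\colon\Gamma(U,\wedge^kD^\bullet)\otimes\Lambda_r\to C^\bullet(\HH|_U,V)$.

\begin{proposition}\label{Prop:family}
If $\rank\rho\geqslant r$ on $S$, then $Q(S)$ is exact in degrees $\leqslant2r$.
\end{proposition}
\begin{proof}
The differential of $Q(U)$ is $C^\infty(U)$-linear. Local primitives can therefore be glued by a partition of unity, and exactness can be checked on an open cover.

We show by descending induction on $j\geqslant r$ that $Q(U)$ is exact in degrees $\leqslant2r$ whenever $\rank\rho\geqslant j$ on $U$. For large $j$ the set $U$ is empty. In the inductive step we may assume that $U$ is $j$-split, since the points of larger rank are covered by the inductive hypothesis.

Let $Q'$ be the cone of $\VE_j\circ\Psi$. It is a complex of vector bundles of finite rank. By Proposition \ref{Prop:point} and (A2), both $Q'(U)$ and $Q'(U')$ are exact in degrees $\leqslant2r$. The cone of the map $Q\to Q'$ induced by $\VE_j$ is naturally quasi-isomorphic to $\mathcal C$. So Lemma \ref{Lem:VE} yields a Mayer--Vietoris exact sequence
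\[
\coH^{n-1}(Q'(U'))\to\coH^n(Q(U))\to\coH^n(Q'(U))\oplus\coH^n(Q(U')).
\]
For $n\leqslant2r$ the terms involving $Q'$ vanish, and $\coH^n(Q(U'))=0$ by induction.
\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}\label{Thm:main}
Let $\G$ be a Lie groupoid all of whose orbits have dimension at least $r$, and let $0\leqslant k\leqslant\Top$. Then
\[
\Psi\colon\bigoplus_i\Rm^{n-i,k}\otimes\Lambda_r^i\longrightarrow\coH^n(\jet\G,\wedge^kA)
\]
is bijective for $n\leqslant2r$ and injective for $n=2r+1$. If $\rho$ is injective or surjective and $r=\rank\rho$, it is bijective for all $n$.
\end{theorem}
\begin{proof}
We use the double complex familiar from the proof of Morita invariance \cite{Cr}. Let
\[
M_p=\{(a_0,\dots,a_p)\in\G^{p+1}:\ s(a_0)=\dots=s(a_p)\}.
\]
The groupoid $\G$ acts diagonally on $M_p$ from the right, and $\jet\G$ acts through $\G$. Pull back $T^*\G$ to the action groupoid $M_p\rtimes\G$, and let $C_k^\bullet(M_p)$ be the complex of multilinear alternating cochains of this pullback. Formula \eqref{Eq:Psi} defines cochain maps
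\[
\Psi_p\colon C^\bullet_k(M_p)\otimes\Lambda_r\to C^\bullet(M_p\rtimes\jet\G,V).
\]
They commute with the \v Cech differential in $p$, obtained by omitting the $a_i$.

In a fixed cochain degree $q$, the space $C^q_k(M_p)$ consists of the sections over $M_p\times_M\G^{(q)}$ of a vector bundle pulled back from $\G^{(q)}$. Inserting a unit as $a_0$ contracts the \v Cech complex onto $C^q_k(\G)$. The same holds for $\jet\G$. Consequently
\begin{equation}\label{Eq:descent}
\Cone(\Psi)\longrightarrow\Tot_p\Cone(\Psi_p)\quad\text{is a quasi-isomorphism.}
\end{equation}

Now fix $p$, and let $S_p\subset M_p$ be the submanifold where $a_0$ is a unit. It is a complete transversal for both actions. The restriction of $M_p\rtimes\G$ to $S_p$ has only unit arrows, and the restriction of $M_p\rtimes\jet\G$ is the pullback of $\HH$. The part of $\oplus^kA^*$ lying over $S_p$ is then a complete transversal for the pullback of $\oplus^kT^*\G$. Restriction to it commutes with the projector onto multilinear alternating cochains (cf.\ \cite{dHO}). By (A1), restriction is therefore a quasi-isomorphism on the source and on the target of $\Psi_p$, so
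\begin{equation}\label{Eq:slice}
\Cone(\Psi_p)\longrightarrow Q(S_p)\quad\text{is a quasi-isomorphism.}
\end{equation}
By Proposition \ref{Prop:family}, each $\Cone(\Psi_p)$ is exact in degrees $\leqslant2r$. By \eqref{Eq:descent}, so is $\Cone(\Psi)$. Under the last hypothesis of the theorem, Proposition \ref{Prop:point} allows us to replace $2r$ by any integer, both here and in Proposition \ref{Prop:family}.
\end{proof}

\begin{corollary}\label{Cor:stable}
Let $\G$ be any Lie groupoid, let $n,k\geqslant0$ be arbitrary, and let $r\geqslant\max(n/2,\,k-\Top)$. Denote by $\G_r$ the product of $\G$ with the pair groupoid of $\R^r$, and by $A_r$ its Lie algebroid. Then
\[
\coH^n(\jet\G_r,\wedge^kA_r)\cong\bigoplus_i\Rm^{n-i,k}(\G)\otimes\Lambda_r^i .
\]
\end{corollary}
\begin{proof}
Theorem \ref{Thm:main} applies to $\G_r$. The groupoid $\oplus^kT^*\G_r$ is the product of $\oplus^kT^*\G$ with the pair groupoid of $\oplus^kT^*\R^r$. Restriction to the complete transversal $\oplus^kA^*\times\{0\}$ commutes with the projector, so $\Rm^{\bullet,k}(\G_r)\cong\Rm^{\bullet,k}(\G)$.
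\end{proof}

\section{Beyond the stable range}\label{Sec:beyond}

\subsection{Degree one for arbitrary Lie groupoids}
Here we make no assumption on the orbits. We take $r=0$, so that $\Psi=K$, unless we say otherwise. Let $\Sigma^k$ be the kernel of the contraction
\[
\Hom(\h,V)=E\otimes A^*\otimes\wedge^kA\to E\otimes\wedge^{k-1}A .
\]
As in \cite{CLL}, define $\mu\colon E\otimes\wedge^{k-1}A\to\Hom(\h,V)$ by $\mu_{X\otimes w}(H)=HX\wedge w$. The contraction of $\mu_\pi$ is $(\Top-k+1)\pi$. Hence we have a decomposition of $\jet\G$-modules
\[
\Hom(\h,V)=\operatorname{img}\mu\oplus\Sigma^k .
\]
For a $1$-cochain $c$, let $\sigma(c)$ be the $\Sigma^k$-component of the derivative of $c|_\HH$ at the units. We shall use the following consequence of the Leibniz rule:
\begin{equation}\label{Eq:Leibniz}
\text{for }\omega\in\wedge^k(A\oplus E),\text{ the derivative of }H\mapsto\wedge^k(\id,H)\,\omega\text{ at }0\text{ lies in }\operatorname{img}\mu .
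\end{equation}
By \eqref{Eq:Klocal} it gives $\sigma\circ K=0$. As $K$ is the identity in degree $0$, it follows that $(\omega,c)\mapsto\sigma(c)$ is well defined on $\coH^1(\Cone K)$. The same applies to $\Cone(\Psi_p)$, to $Q$, and, by taking the $\Sigma^k$-component, to $Q'=\Cone(\VE_0\circ K)$.

\begin{lemma}\label{Lem:Sigma}
Let $x\in M$. The space of $\HH_x$-invariants in $\Sigma^k_x$ is all of $\Sigma_x^k$ if $\rho_x=0$, and is $\rho_x\otimes\wedge^k\ker\rho_x$ otherwise. Each invariant $\varsigma$ is a $1$-cocycle of $\h_x$, and every class in $\coH^1(Q'_x)$ is represented by a pair $(0,\varsigma)$ of this kind.
\end{lemma}
\begin{proof}
We use the notation of Section \ref{Sec:point}. For the last claim it suffices to show that $\VE_0\circ K$ is injective on $\coH^2$, and that the invariants span its cokernel on $\coH^1$.

$\bullet$ Suppose $\rho\neq0$, and let $\varsigma\colon\h\to V$ be equivariant. The kernel of $\id_F\in\gl(F)$ acting on $V$ is $\wedge^k\g$. So $\varsigma$ maps $\gl(F)$ into $\wedge^k\g$, on which $\h$ acts trivially. Hence $\varsigma$ kills the ideal generated by $[\h,\gl(F)]$, which is $\mathfrak{sl}(F)\oplus\n$. This means that $\varsigma(H)=\tr(\rho H)\nu$, that is $\varsigma=\rho\otimes\nu$, with $\nu\in\wedge^k\g$. Conversely, every such map is an invariant cocycle with zero contraction. Proposition \ref{Prop:point} with $r=1$ and $j=0$ gives
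\[
\coH^n(\h,V)\cong\coH^n(\wedge^kD^\bullet)\oplus\coH^{n-1}(\wedge^kD^\bullet)\otimes\beta_1,\qquad n\leqslant2 .
\]
Since $\coH^0(\h,V)=\wedge^k\g$, both required facts follow.

$\bullet$ Suppose $\rho=0$. Then $\HH$ is a vector group acting trivially on $A$ and $E$, and $C^\bullet(\h,V)$ has zero differential. By the Eilenberg--Zilber theorem, $\coH^n(\wedge^kD^\bullet)\cong S^nE\otimes\wedge^{k-n}A$. On $\coH^1$ our map is $\mu$, whose image is complementary to $\Sigma^k$. A tensor $\theta=\sum X\otimes X'\otimes w$ in $S^2E\otimes\wedge^{k-2}A$ is represented by the cocycle $\sum(0,X,0)\wedge(0,0,X')\wedge w$. Its image is a nonzero multiple of $(H,H')\mapsto\sum HX\wedge H'X'\wedge w$. At $H=\eta\otimes u$ and $H'=\eta'\otimes u'$ this equals $u\wedge u'\wedge\theta(\eta,\eta')$. Since $k\leqslant\Top$, it vanishes identically only if $\theta=0$.
\end{proof}

\begin{lemma}\label{Lem:H1Q}
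For any smooth map $S\to M$, the Van Est map $\VE_0$ over $S$ is a $1$-equivalence, and $\sigma$ is an isomorphism from $\coH^1(Q(S))$ onto the space of $\HH$-invariant sections of $\Sigma^k$ over $S$.
\end{lemma}
\begin{proof}
Let $S'\subset S$ be the set where $\rho\neq0$. Over $S'$, and with $r=1$, both $\Psi$ and $\VE_0\circ\Psi$ are $2$-equivalences, by Propositions \ref{Prop:family} and \ref{Prop:point} and (A2). So $\VE_0$ is a $1$-equivalence over $S'$. By Lemma \ref{Lem:VE} with $j=0$, it is one over $S$. Returning to $r=0$, we obtain $\coH^1(Q(S))\cong\coH^1(Q'(S))$.

Let $z$ be a $1$-cocycle of $Q'(S)$. By Lemma \ref{Lem:Sigma}, the section $\sigma(z)$ is invariant and $z-(0,\sigma(z))$ is exact at each point. The complex $Q'$ is fibrewise exact in degrees $\leqslant0$, by Proposition \ref{Prop:point}. By (A2), its differential from degree $0$ to degree $1$ has constant rank, so $z-(0,\sigma(z))$ has a smooth primitive. Thus $\varsigma\mapsto(0,\varsigma)$ is inverse to $\sigma$.
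\end{proof}

\begin{remark}
In \cite[Appendix C]{CLL}, the bijectivity of $\VE_0$ on $\coH^1$ is deduced from the assertion that the fibres of $\HH$ are connected and simply connected. By \eqref{Eq:matrix}, this assertion fails wherever $\rho\neq0$. Lemma \ref{Lem:H1Q} shows that the conclusion is nevertheless correct.
\end{remark}

\begin{theorem}\label{Thm:degreeone}
For every Lie groupoid $\G$ and $0\leqslant k\leqslant\Top$, there is an exact sequence
\[
0\to\Rm^k\xrightarrow{K}\coH^1(\jet\G,\wedge^kA)\xrightarrow{\sigma}\coH^0(\jet\G,\Sigma^k)\to\Rm^{2,k}\xrightarrow{K}\coH^2(\jet\G,\wedge^kA).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{Thm:main} and the long exact sequence of the cone, it suffices to show that $\sigma$ identifies $\coH^1(\Cone K)$ with $\coH^0(\jet\G,\Sigma^k)$.

We first check that $\sigma(c)$ is invariant whenever $dc$ lies in the image of $K$. Fix $b\in\jet\G$. Let $h=1+H$ lie over its source, and put $h'=bhb^{-1}=1+H'$. Since $bh=h'b$,
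\[
\Ad_bc(h)-c(h')=dc(b,h)-dc(h',b)+\Ad_{h'}c(b)-c(b).
\]
The covectors entering $dc(b,h)$ and $dc(h',b)$ are
\[
\phi(b,\alpha),\quad(\Ad_b^*\alpha,\Ad_b^*H'^*\alpha),\quad(\alpha,H'^*\alpha),\quad\phi(b,\alpha+\rho^*H'^*\alpha).
\]
Each is a fixed linear function of $(\alpha,H'^*\alpha)$, and so is $\Ad_{h'}^*\alpha$. The right hand side is therefore of the form $\wedge^k(\id,H')\,\omega$ for a fixed $\omega$. Differentiate at $H'=0$ and use \eqref{Eq:Leibniz}. It follows that $b$ carries $\sigma(c)_{s(b)}$ to $\sigma(c)_{t(b)}$.

The same computation applies to $M_p\rtimes\jet\G$. It gives maps
\[
\sigma\colon\coH^1(\Cone\Psi_p)\to\coH^0(M_p\rtimes\jet\G,\Sigma^k)
\]
that commute with the \v Cech differential. They are isomorphisms, as one sees by restricting to $S_p$ and using \eqref{Eq:slice}, (A1) and Lemma \ref{Lem:H1Q}. The complexes $\Cone(\Psi_p)$ are exact in degrees $\leqslant0$. So \eqref{Eq:descent} identifies $\coH^1(\Cone K)$ with the kernel of
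\[
\coH^0(M_0\rtimes\jet\G,\Sigma^k)\to\coH^0(M_1\rtimes\jet\G,\Sigma^k).
\]
This kernel consists of the invariant sections pulled back from $M$, so it is $\coH^0(\jet\G,\Sigma^k)$.
\end{proof}

At a zero $x$ of $\rho$, the derivative $d_x\rho\colon T_xM\to\Hom(A_x,T_xM)$ is well defined.

\begin{corollary}\label{Cor:split}
Suppose that $\rank d_x\rho\geqslant2$ at every zero $x$ of $\rho$. Then
\[
\Rm^k\oplus\ker T\to\coH^1(\jet\G,\wedge^kA),\qquad([\Pi],\nu)\mapsto[K\Pi]+\nu\cup\beta_1,
\]
is an isomorphism. In particular, $K$ is onto if and only if $T$ is injective. The hypothesis holds if $\G$ is proper, $M$ is connected and $\rho\not\equiv0$.
\end{corollary}
\begin{proof}
We have $\ker T=\coH^0(\jet\G,V)$ by Theorem \ref{Thm:main}, and $\sigma(\nu\cup\beta_1)=\rho\otimes\nu$. So we must show that each $\varsigma\in\coH^0(\jet\G,\Sigma^k)$ equals $\rho\otimes\nu$ for a unique invariant section $\nu$. On the set $M'$ where $\rho\neq0$, this follows from Lemma \ref{Lem:Sigma} and the invariance of $\rho$.

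Near a zero of $\rho$, two matrix entries $x_1,x_2$ of $\rho$ are part of a coordinate system. In particular $M'$ is dense. The corresponding components $\varsigma_1,\varsigma_2$ of $\varsigma$ equal $x_1\nu$ and $x_2\nu$ on $M'$, so $x_2\varsigma_1=x_1\varsigma_2$. Hence $\varsigma_1$ vanishes on $\{x_1=0\}$, and $\varsigma_1/x_1$ is a smooth extension of $\nu$. It is unique and invariant by density.

Now let $\G$ be proper and $\rho_x=0$. By the linearization theorem \cite{CS}, near $x$ the groupoid is the action groupoid of an orthogonal representation of the compact group $\G_x$. If the Lie algebra of $\G_x$ acts trivially, then $\rho$ vanishes near $x$. Otherwise $\rank d_x\rho\geqslant2$, since a nonzero skew-symmetric matrix has rank at least $2$, and the zero set of $\rho$ has no interior points near $x$. So the interior of the zero set is closed. It is therefore empty if $M$ is connected and $\rho\not\equiv0$.
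\end{proof}

\begin{example}
Rank $1$ is not enough. Let $\G$ be the product of the group $\R^k$ with the groupoid of the action $z\cdot(x,y)=(x+zy,y)$ of $\R$ on $\R^2$, and let $\nu$ generate $\wedge^k\R^k$. On the jet of a bisection with component $z(x,y)$, we have $\beta_1=\log|1+y\,\partial_xz|$. Hence $\nu\cup(\beta_1/y)$ is a smooth cocycle. Its image under $\sigma$ does not vanish on $\{y=0\}$, while $\rho$ does.
\end{example}

\subsection{Regular Lie groupoids in all degrees}
Suppose that $\rho$ has constant rank $r$. Then $\g=\ker\rho$ and $N=TM/\operatorname{img}\rho$ are $\G$-modules. Put $a=\Top$ and $\delta=(a-1,\dots,0)$. Call a pair $(\alpha,\lambda)$ \textbf{admissible} if
\begin{itemize}
\item $\alpha$ is a partition with at most $a$ parts;
\item $\lambda$ is a non-increasing sequence obtained from $(-\alpha_a,\dots,-\alpha_1)$ by adding $1$ in $k$ distinct places;
\item the numbers $0,1,\dots,r-1$ all occur in $\lambda+\delta$.
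\end{itemize}
Let $i(\lambda)$ be the number of negative entries of $\lambda+\delta$. Let $\bar\lambda$ be obtained from $\lambda+\delta$ by deleting $0,\dots,r-1$ and subtracting $(a-1,\dots,r)$. Write $\alpha'$ for the conjugate partition, and $\mathbb S_\lambda$ for the rational Schur functor of highest weight $\lambda$. We define a graded $\G$-module
\[
\mathcal H^\bullet=\Lambda_r\otimes\bigoplus_{(\alpha,\lambda)\text{ admissible}}\mathbb S_{\alpha'}N\otimes\mathbb S_{\bar\lambda}\g,
\]
where the summand $(\alpha,\lambda)$ has degree $|\alpha|+r\,i(\lambda)$. The summands with $i(\lambda)=0$ are the modules $S^nN\otimes\wedge^{k-n}\g$, in degree $n$.

\begin{theorem}\label{Thm:regular}
For a regular Lie groupoid $\G$, there is a spectral sequence
\[
E_2^{p,q}=\coH^p(\G,\mathcal H^q)\ \Longrightarrow\ \coH^{p+q}(\jet\G,\wedge^kA).
\]
If $\G$ is also proper, then $\coH^n(\jet\G,\wedge^kA)\cong\Gamma(\mathcal H^n)^\G$ for all $n$.
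\end{theorem}
\begin{proof}
At a point $x$, (A3), (A4) and Lemma \ref{Lem:factor} give $\coH^\bullet(\HH_x,V)\cong\Lambda_r\otimes\coH^\bullet(\n,V)^{\GL(F)}$. We have $\n=\Hom(F,\g)\ltimes\Hom(N,A)$, and the abelian ideal $\Hom(N,A)$ acts trivially on $V$. Therefore
\[
C^\bullet(\n,V)=C^\bullet\bigl(\Hom(F,\g),\,\wedge^\bullet(N\otimes A^*)\otimes\wedge^kA\bigr).
\]
By the Cauchy and Pieri formulas, the coefficient module is the sum of the modules $\mathbb S_{\alpha'}N\otimes\mathbb S_\lambda A$, in degree $|\alpha|$, over the pairs satisfying the first two conditions above. Apply (A5) to $A=\g\oplus F$. An invariant summand arises exactly when $(r-1,\dots,0)$ can be moved to the last block. This creates $r\,i(\lambda)$ inversions and gives $\mathbb S_{\bar\lambda}\g$. Hence $\coH^\bullet(\HH_x,V)\cong\mathcal H^\bullet_x$, equivariantly for $\GL(\g)\times\GL(N)$.

Every automorphism of the complex $A_x\to E_x$ is the product of an element of $\GL(\g)\times\GL(N)$ with the action of an element of $\HH_x$, and the latter is trivial in cohomology. So the isomorphism at one point transports to all points, compatibly with the action of $\jet\G$.

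Over any $S\to M$, the map $\rho$ is constant in suitable local frames. There $\VE_r$ is a quasi-isomorphism, by Lemma \ref{Lem:VE} with $U'=\emptyset$. With a partition of unity it follows that restriction to the fibres gives $\coH^q(\HH,V)\cong\Gamma(S,\mathcal H^q)$. Taking $S=S_p$ and using (A1), we see that restriction to the isotropy groups identifies $\coH^q(M_p\rtimes\jet\G,V)$ with $\Gamma(M_p,\mathcal H^q)^\G$. These are the homogeneous $p$-cochains of $\G$. The double complex $C^q(M_p\rtimes\jet\G,V)$ now gives the spectral sequence. The last claim follows from (A1).
\end{proof}

\subsection{Optimality of the range}

\begin{theorem}\label{Thm:sharp}
For all $r,k\geqslant0$, there are Lie groupoids $\G$ and $\G'$, with all orbits of dimension $r$ and with $\Top>k$, such that $\Psi$ is not injective in degree $2r+2$ for $\G$, and is not surjective in degree $2r+1$ for $\G'$.
\end{theorem}
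\begin{proof}
Let $\varpi$ be the standard symplectic form on $\Delta=\mathbb Z^{2r+2}$, viewed as a real $2$-cocycle. Then $[\varpi]^{r+1}\neq0$ in $\coH^\bullet(\Delta,\R)$. Let $M=\R^r\times\R$. The arrows of $\G$ from $(y,x)$ to $(y',x)$ are labelled by $(v,z,\gamma)\in\R^k\times\R\times\Delta$, and they compose by
\[
(v_1,z_1,\gamma_1)(v_2,z_2,\gamma_2)=\bigl(v_1+v_2,\ z_1+z_2+x\,\varpi(\gamma_1,\gamma_2),\ \gamma_1+\gamma_2\bigr).
\]
Let $\G'$ be the subgroupoid $\{\gamma=0\}$. The group $\R^k$ is a direct factor of both. The standard generator $\nu$ of $\wedge^k\R^k$ lies in $\ker T$.

Let $L$ be the group \eqref{Eq:matrix} with blocks of sizes $1,r,1$. Denote by $L_0$ its Heisenberg subgroup $\{g=1\}$, by $\chi\colon L\to\R$ the upper right entry, and by $\zeta(t)$ the central element that differs from the identity only by $\chi=t$. A local bisection is given by functions $v,z,y'$ of $(y,x)$ and a constant $\gamma$. To its jet $b$ we assign
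\[
\vartheta(b)=\begin{pmatrix}1&\partial_yz&\partial_xz\\0&\partial_yy'&\partial_xy'\\0&0&1\end{pmatrix}\in L .
\]
The chain rule gives
\begin{equation}\label{Eq:chain}
\vartheta(b_1b_2)=\vartheta(b_1)\vartheta(b_2)\,\zeta(\varpi(\gamma_1,\gamma_2)).
\end{equation}

$\bullet$ \emph{Failure of injectivity.} By \eqref{Eq:chain}, $\vartheta$ induces a morphism $\bar\vartheta\colon\jet\G\to\bar L=L/\zeta(\R)$. In block notation $d\chi(\ell,\ell')=-\ell_{12}\ell'_{23}$, which descends to a $2$-cocycle $\Omega$ of $\bar L$. Again by \eqref{Eq:chain},
\[
d(\chi\circ\vartheta)=\bar\vartheta^*\Omega-\varpi .
\]
The homogeneous cochain $\Omega(\ell_0^{-1}\ell_1,\ell_1^{-1}\ell_2)$ depends only on the cosets $\ell_i\GL_r$, and the same is then true of its cup powers. So $\VE_r(\Omega^{r+1})$ is a $(2r+2)$-form pulled back from the $2r$-dimensional manifold $\bar L/\GL_r$, and it vanishes. By (A3), $[\Omega]^{r+1}=0$. Hence $\varpi^{r+1}$ is exact on $\jet\G$, and $K$ kills the class of $\nu\cup\varpi^{r+1}$ in $\Rm^{2r+2,k}$.

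This class is not zero. Indeed, $\Delta$ is a subgroup of the isotropy group at the origin, and $(\R^k)^*\times\Delta$ is a subgroupoid of $T^*\G$ lying over it. Restriction to this subgroupoid sends our class to $[\varpi]^{r+1}\in\coH^{2r+2}(\Delta,\R)$.

$\bullet$ \emph{Failure of surjectivity.} On $\jet\G'$ the map $\vartheta$ is a morphism. The group $\GL_r$ acts on the Lie algebra of $L_0$ with determinant $1$, so $L/\GL_r\cong L_0$ has an $L$-invariant volume form. By (A3) this form defines a class $\epsilon\in\coH^{2r+1}(L)$. Its restriction to $L_0$ is nonzero, because $L_0$ is contractible and unimodular.

The elements of $\HH$ at the origin with $dv=0$ and $\partial_yy'=1$ form a subgroup, which $\vartheta$ identifies with $L_0$. The coordinates $\alpha^1,\dots,\alpha^k\in A^*$ of the factor $\R^k$ satisfy $H^*\alpha^i=0$ on this subgroup. Restricting to it and evaluating on the $\alpha^i$ is therefore a cochain map
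\[
\mathrm{ev}\colon C^\bullet(\jet\G',\wedge^kA)\to C^\bullet(L_0).
\]
By \eqref{Eq:Klocal}, it sends the image of $K$ to constant cochains, and constant cocycles of positive degree are exact. All Borel classes vanish on $L_0$ by (A3), because $L_0$ acts unipotently on $T_0M$. So $\mathrm{ev}$ kills the image of $\Psi$ in positive degrees. However, $\mathrm{ev}(\nu\cup\vartheta^*\epsilon)=\epsilon|_{L_0}\neq0$.
\end{proof}

For $r=0$, the groupoid $\G$ above also shows that the map $\coH^0(\jet\G,\Sigma^k)\to\Rm^{2,k}$ in Theorem \ref{Thm:degreeone} can be nonzero.

\appendix

\section{Facts on groupoid and Lie algebra cohomology}\label{App:facts}

\begin{itemize}
\item[(A1)] A \textbf{complete transversal} of a Lie groupoid is a submanifold of the base that meets every orbit and is transverse to the orbits. Restriction to a complete transversal is a Morita equivalence, and it induces an isomorphism in cohomology with values in any module. A proper Lie groupoid has no cohomology in positive degrees \cite[Theorem 1 and Proposition 1]{Cr}.

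\item[(A2)] Suppose that a bounded below complex of vector bundles of finite rank is fibrewise exact in degrees $\leqslant m$. By induction on the degree, the differentials leaving these degrees have constant rank. Hence the complex of sections is exact in degrees $\leqslant m$.

\item[(A3)] (Van Est; see \cite{BW}.) If a Lie group $L$ contains $\OO(j)$ and $L/\OO(j)$ is contractible, then $\VE_j$ is a quasi-isomorphism for every finite-dimensional module. For any subgroup $\OO(j)\subset L$, the map $\VE_j$ followed by the inclusion of relative cochains agrees in cohomology with $\VE_0$, which is natural and multiplicative.

\item[(A4)] Let $\tau_{2i-1}$ be the antisymmetrization of $\tr(H_1\cdots H_{2i-1})$. Then
\[
\coH^\bullet(\gl_d)=\wedge(\tau_1,\tau_3,\dots,\tau_{2d-1}).
\]
For $j\leqslant d$, the algebra $\coH^\bullet(\gl_d,\OO(j))\cong\coH^\bullet_{\mathrm{dR}}(\mathrm U(d)/\OO(j))$ maps isomorphically onto the subalgebra generated by the $\tau_{2i-1}$ with $i$ odd or $i>j$. This follows from Cartan's theorem \cite{GHV}, since in real cohomology $\coH^\bullet(B\mathrm U(d))\to\coH^\bullet(B\OO(j))$ is onto, with kernel generated by the Chern classes $c_i$ for these $i$. With coefficients in a nontrivial irreducible rational $\GL_d$-module, the cohomology of $(\gl_d,\OO(j))$ vanishes by Wigner's lemma \cite[Chapter I]{BW}.

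\item[(A5)] (Kostant \cite{Ko}.) Let $\n\subset\gl_m$ consist of the strictly block upper triangular matrices for some block decomposition. Let $\delta=(m-1,\dots,0)$, and let $V_\lambda$ be the irreducible rational module of highest weight $\lambda$. As a module over the block diagonal group, $\coH^n(\n,V_\lambda)$ is the direct sum of the irreducible modules of highest weights $\lambda'-\delta$. Here $\lambda'$ runs over the rearrangements of $\lambda+\delta$ that decrease within each block and have exactly $n$ inversions, an inversion being a pair of entries in increasing order.
\end{itemize}

\section{Submersions with contractible fibres over a closed set}\label{App:supports}

The following is a version with supports of the Vietoris--Begle theorem for submersions. We use Poincar\'e--Verdier duality as in \cite[Sections 3.1 and 3.3]{KS}.

\begin{lemma}\label{Lem:supports}
Let $f\colon Y\to S$ be a submersion whose fibres over a closed subset $Z\subset S$ are contractible, and let $V$ be a vector bundle on $S$. Then restriction from $S$ to $S\setminus Z$ is a quasi-isomorphism on the cone of $\Gamma(S,V)\to\Omega^\bullet_{Y/S}(V)$.
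\end{lemma}
\begin{proof}
Let $\mathcal V$ be the sheaf of smooth sections of $V$. It is fine, and the fibrewise de Rham complex is a fine resolution of $f^{-1}\mathcal V$. The claim is thus that pullback induces an isomorphism of cohomology with supports,
\[
\coH^n_Z(S,\mathcal V)=\Hom(\R_Z,\mathcal V[n])\longrightarrow\Hom(f^{-1}\R_Z,f^{-1}\mathcal V[n])=\coH^n_{f^{-1}Z}(Y,f^{-1}\mathcal V).
\]
Morphisms are taken in the derived categories of sheaves of real vector spaces. For a submersion, $f^!$ is $f^{-1}$ tensored with the shifted relative orientation sheaf, which is invertible. So the right hand side equals
\[
\Hom(f^!\R_Z,f^!\mathcal V[n])=\Hom(Rf_!f^!\R_Z,\mathcal V[n]),
\]
and our map is composition with the counit $Rf_!f^!\R_Z\to\R_Z$. By base change, both stalks vanish outside $Z$. At $z\in Z$ the counit is the augmentation from the real homology of $f^{-1}(z)$ to $\R$, which is an isomorphism.
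\end{proof}

\end{document}
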